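# The sharp Hölder threshold for exactly self-similar blow-up in the generalized De Gregorio equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\alpha<1$ and $a\in\mathbb R$. We prove that the equation $\omega_t+au\omega_x=u_x\omega$, $u_x=H\omega$, has an exactly self-similar blow-up solution with a decaying $C^\alpha$ profile if and only if $a\alpha\le 1$. Profiles with a $|x|^\alpha$ cusp were previously known only for small $|a\alpha|$. The nonexistence statement needs no symmetry or sign assumption. For every $a>0$ we also construct self-similar profiles with any prescribed vanishing order $\alpha\in(0,\infty)$ at the origin.

## 1. Introduction

We consider the generalized De Gregorio (or generalized Constantin–Lax–Majda) equation on $\mathbb R$,
$$\omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy,\tag{1}$$
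and its exactly self-similar blow-up solutions
$$\omega(x,t)=\frac1{1-t}\,W\Big(\frac{x}{(1-t)^\gamma}\Big).\tag{2}$$

### Previous results

* Elgindi and Jeong [EJ] constructed solutions (2) with $W(x)\sim -C\operatorname{sgn}(x)|x|^\alpha$ at the origin, for $1/\alpha\in\mathbb N$ and $|a\alpha|$ small. Zheng [Z] extended this to all $\alpha\in(0,1)$, assuming $|a\alpha|<c$ for a small unspecified $c$. Asymptotically self-similar blow-up in this regime is treated in [EGM, CHH].
* Huang, Qin, Wang and Wei [HQWW] constructed, for every $a\le1$, a blow-up profile with $W'(0)\neq0$ that is smooth in the interior of its support. See [CHH, HTWe] for $a=1$, and [HL] for the resulting blow-up from smooth data.
* Hou, Qin and Song [HQS] constructed compactly supported profiles with a simple zero at the origin for $a$ close to $3/2$. These give blow-up for $a<3/2$ and decay for $a>3/2$.
* Huang, Tong and Wang [HTWa] observed numerically, for $a>0$, regular profiles that vanish to higher order at the origin.

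### New results

We write $C^\theta$ for the bounded, uniformly $\theta$-Hölder functions on $\mathbb R$. Given $\Omega$, a primitive $U$ of $H\Omega$, and real numbers $c_l,c_\omega$, set
$$v=c_lx+aU,\qquad G=c_\omega+H\Omega,\qquad \mu=c_l-ac_\omega,\qquad\text{so that}\quad v'=aG+\mu. \tag{3}$$

**Definition.** A *profile* with rates $(c_l,c_\omega)$ is a nonzero $\Omega\in C^\theta\cap L^p$, for some $\theta\in(0,1)$ and $p<\infty$, that solves $v\Omega'=G\Omega$ in the weak sense
$$(v\Omega)'=(v'+G)\Omega\quad\text{in }\mathcal D'(\mathbb R).\tag{4}$$
A *blow-up profile* is a profile with rates $(\gamma,-1)$ for some $\gamma\in\mathbb R$.

Equation (4) with rates $(\gamma,-1)$ says exactly that (2) solves (1) in the form $\omega_t+a(u\omega)_x=(1+a)u_x\omega$. If $\Omega$ is a profile with $c_\omega\ne0$, then $W=-\Omega/c_\omega$ is a blow-up profile with $\gamma=-c_l/c_\omega$.

**Theorem 1.** *Let $0<\alpha<1$ and $a\in\mathbb R$. A blow-up profile $W\in C^\alpha$ exists if and only if $a\alpha\le1$. In that case $W$ can be chosen odd, with $W(x)/x^\alpha$ tending to a negative limit as $x\downarrow0$.*

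This follows from two more general theorems.

**Theorem 2 (existence).** *Assume that either $a>0$ and $\alpha\in(0,\infty)$, or $a\le0$ and $\alpha\in(0,1)$. Then there are an odd profile $\Omega$ and $L\in(0,\infty]$ such that $\Omega$ is negative and $C^\infty$ on $(0,L)$, vanishes on $[L,\infty)$, and*
$$\lim_{x\downarrow0}\Omega(x)/x^\alpha=-1 .$$
*Its rates are $c_l=1-ab$ and $c_\omega=\alpha-b$, where $b=H\Omega(0)>0$. Moreover:*

1. *If $L<\infty$, then $c_l<0$ and $\Omega(x)\sim-C(L-x)^q$ as $x\uparrow L$. Here $C,q>0$, and $q-1/a$ has the sign of $1-a\alpha$.*
2. *If $L=\infty$, then $c_l\ge0$, $c_\omega<0$, $a\alpha<1$, and $\ln|\Omega(x)|/\ln x\to c_\omega/c_l\in[-\infty,0)$ as $x\to\infty$.*
3. *If $a\alpha\le1$, then $c_\omega<0$. In this case $\Omega\in C^\alpha$ if $\alpha<1$, and $\Omega$ is Lipschitz if $\alpha\geq1$.*
4. *If $\alpha$ is an odd integer, then $\Omega\in C^\infty(-L,L)$.*
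5. *If $a\alpha\le1/2$, then $c_l>0$ and $L=\infty$.*

**Theorem 3 (obstruction).** *Let $a>0$ and let $W$ be any blow-up profile. Then there are $x_*\in\mathbb R$ and $q\in(0,1/a]$ such that $W(x)/|x-x_*|^q$ has a finite nonzero limit as $x\to x_*$ from one side.*

These theorems also have consequences for smooth profiles.

* Let $k\ge3$ be odd and $0<a\le1/k$. Then there is a blow-up profile that is smooth in the interior of its support and vanishes to order exactly $k$ at $0$. If $a\le1/(2k)$, it lies in $C^\infty(\mathbb R)$ and $\gamma>0$. This proves the existence of profiles of the kind observed in [HTWa].
* Profiles that have a simple zero at the origin and are smooth in the interior of their support exist for every $a>1$, not only near $a=3/2$.
* For $a>1$ there is no Lipschitz blow-up profile.

We do not prove uniqueness or stability, nor do we extend the analytic dependence on $a$ that [Z] obtains for small $|a\alpha|$. For $a\alpha>1$, Theorem 2 does not determine the sign of $c_\omega$. Profiles with $c_\omega=0$ do occur in that range [HQS]; they give the solutions $\Omega(e^{c_lt}x)$.

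### Method

The main tool is the Hilbert transform of the profile equation, in which the transport commutator has a sign. This positivity goes back to Silvestre–Vicol [SV] and Bauer–Kolev–Preston [BKP]. It is used along Lagrangian trajectories in [BKP], and a related convexity mechanism is used for global regularity in [HQS]. We prove the version we need in Section 2.

At zeros of $v$, the transformed equation gives Theorem 3. Elsewhere it shows that $1/|\Omega|$ is uniformly convex along the flow of $v$. This yields the a priori bounds for a Leray–Schauder argument when $a>0$, with no monotonicity assumption on the profile. The integrated form of the equation in Section 4, and the monotonicity argument for $a\le0$ in Section 5, are adapted from the case $\alpha=1$ in [HQWW].

### Standard facts

We use the following without further comment.

* $H$ is bounded on $L^p$ and on $C^\theta\cap L^p$, for $1<p<\infty$ and $0<\theta<1$. Functions in $C^\theta\cap L^p$ tend to $0$ at infinity.
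* If $f$ is bounded and $\int|f|/(1+|y|)\,dy<\infty$, then $Hf\in L^r_{\rm loc}$ for all $r<\infty$. Also, $Hf$ is $C^{m,\theta}_{\rm loc}$ on every open set where $f$ is, with the corresponding estimates.
* Cotlar's identity $2H(fHf)=(Hf)^2-f^2$ holds for $f\in L^p$, $2<p<\infty$.

Since profiles are bounded, we may always take $p>2$. If $f,yf\in L^2$ and $\int f=0$, then $H(yf)=yHf$, and the antisymmetry of $H$ gives
$$\int y\,f\,Hf\,dy=0.\tag{5}$$

On an interval where $v\neq0$, we let $\tau$ be a primitive of $1/v$, and a dot denotes $d/d\tau=v\,d/dx$.

## 2. The transformed equation

In this section $\Omega\in L^p\cap L^\infty$ with $2<p<\infty$, and $\Omega\neq0$. For $x\in\mathbb R$ define
$$B_x(y)=\frac1{y-x}\int_x^y\Omega,\qquad D_x(y)=\frac1{y-x}\int_x^yH\Omega,$$
$$N(x)=\frac1{2\pi^2}\iint\frac{(B_x(y)-B_x(y'))^2}{(y-y')^2}\,dy\,dy' .$$
By Hardy's inequality, $B_x,D_x\in L^p$. Since $B_x\ne0$, it is not constant, so $N(x)\in(0,\infty]$. By Fatou's lemma $N$ is lower semicontinuous. Hence $N$ has a positive lower bound on each compact set.

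If $\Omega$ is Hölder near $x$, the following integral converges absolutely:
$$Q(x)=\frac1\pi\int\Omega(y)\,\frac{H\Omega(y)-D_x(y)}{y-x}\,dy .$$

**Lemma 4.** *If $\Omega$ is Hölder near $x$, then $Q(x)\ge N(x)>0$.*

*Proof.* Take $x=0$ and drop the subscript. First let $\Omega\in C_c^\infty$. Then $B(y)=\int_0^1\Omega(ty)\,dt$ is smooth, and it is a multiple of $1/y$ near each of $\pm\infty$. Since $H$ commutes with dilations, $D=HB$. Also $\Omega=B+yB'$ and $H\Omega-D=yD'$. By (5) with $f=B'$,
$$\pi Q(0)=\int(B+yB')\,HB'=\int B\,HB'=\pi N(0).$$
The last equality is the usual formula for the $\dot H^{1/2}$ seminorm.

In general, choose $\Omega_n\in C_c^\infty$ converging to $\Omega$ in $L^p$, and in $C^{\theta}$ near $0$ for some $\theta>0$. Then $H\Omega_n\to H\Omega$ in the same senses, and $D_n\to D$ in $L^p$. Near $0$, the integrands of $Q_n(0)$ converge pointwise and are bounded by $C|y|^{\theta-1}$. Away from $0$, the numerators converge in $L^{p/2}$, and $1/y$ lies in the dual space. Thus $Q_n(0)\to Q(0)$. Since $B_n\to B$ pointwise, Fatou's lemma gives $N(0)\le Q(0)$. ∎

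**Lemma 5.** *With $v,G$ as in (3), suppose that*
$$(v\Omega)'=(v'+G)\Omega+\nu\quad\text{in }\mathcal D'(\mathbb R),$$
*where $\nu$ is a finite linear combination of Dirac masses. Let $x\notin\operatorname{supp}\nu$. Assume either that $\Omega$ is smooth near $x$, or that $\Omega$ is Hölder near $x$ and $v(x)=0$. Then at $x$,*
$$vG'=\tfrac12\,(G^2-c_\omega^2-\Omega^2)-aQ+H\nu,\tag{6}$$
*where the left side is read as $0$ in the second case.*

*Proof.* After a translation, $x=0$. We have $(v-v(0))\Omega=yA$, where $A=(c_l+aD_0)\Omega$ lies in $L^p$ and is Hölder near $0$. The equation becomes
$$(yA)'+v(0)\Omega'=(c_l+aH\Omega+G)\Omega+\nu .$$
Let $\eta\in C_c^\infty$ be even and equal to $1$ near $0$. Put $\chi_\varepsilon(y)=\eta(\varepsilon y)-\eta(y/\varepsilon)$, and test the equation with $\varphi_\varepsilon=-\chi_\varepsilon/(\pi y)$.

If $f\in L^p$ is Hölder near $0$, then $\int f\varphi_\varepsilon\to Hf(0)$ as $\varepsilon\to0$. Next,
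$$\langle(yA)',\varphi_\varepsilon\rangle=\int A\varphi_\varepsilon+\frac1\pi\int A\chi_\varepsilon'\longrightarrow HA(0).$$
Indeed, the part of the last integral at scale $\varepsilon$ tends to $0$ because $A$ is continuous at $0$ and $\int\eta'=0$. The part at scale $1/\varepsilon$ tends to $0$ because $A\in L^p$.

If $\Omega$ is smooth near $0$, then $\langle\Omega',\varphi_\varepsilon\rangle\to(H\Omega)'(0)$. To see this, split $\Omega$ into a $C_c^\infty$ function and an $L^p$ function vanishing near $0$. If $v(0)=0$, this term is absent. Therefore
$$v(0)G'(0)=H(G\Omega)(0)+aH\big((H\Omega-D_0)\Omega\big)(0)+H\nu(0).$$
The middle term equals $-aQ(0)$. By Cotlar's identity,
$$H(G\Omega)=c_\omega H\Omega+\tfrac12\big((H\Omega)^2-\Omega^2\big)=\tfrac12(G^2-c_\omega^2-\Omega^2).$$
This holds at $0$ because both sides are continuous there. ∎

## 3. Proof of Theorem 3

**Lemma 6.** *Let $a>0$, let $\Omega$ be a profile, and let $v(x_*)=0$. Then $G(x_*)\ne0$.*

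*Suppose in addition that $v'(x_*)\ne0$, and that $x_*$ is an endpoint of a component $I$ of $\{v\ne0\}$ on which $\Omega\not\equiv0$. Then $q=G(x_*)/v'(x_*)$ is positive. As $x\to x_*$ in $I$, the ratio $\Omega(x)/|x-x_*|^q$ has a finite nonzero limit, and $|\Omega'(x)|\le C|x-x_*|^{q-1}$.*

*Proof.* Lemmas 4 and 5 give $G^2=c_\omega^2+\Omega^2+2aQ>0$ at $x_*$.

On $I$, (4) shows that $\Omega$ is $C^1$ and solves the linear equation $\Omega'=(G/v)\Omega$. So $\Omega$ has no zero in $I$. Since $G,v'\in C^\theta$,
$$\frac Gv=\frac q{x-x_*}+O(|x-x_*|^{\theta-1}).$$
Integration gives the asymptotics. We know that $q\neq0$, and $q<0$ is impossible because $\Omega$ is bounded. ∎

*Proof of Theorem 3.* If $v$ vanished on an interval where $W\ne0$, then (4) would give $G=0$ there, contrary to Lemma 6. So there is a component $I$ of $\{v\ne0\}$ on which $W\not\equiv0$. On $I$ the function $W$ has no zero, and
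$$\frac d{d\tau}\ln|W|=G .$$
The function $v$ is globally Lipschitz and vanishes at the finite endpoints of $I$. Hence $\tau:I\to\mathbb R$ is a bijection. Let $x_\pm\in[-\infty,\infty]$ be the endpoint at which $\tau\to\pm\infty$, and let $G_\pm$ be the limit of $G$ there.

At an infinite endpoint this limit is $c_\omega=-1$. At a finite endpoint it is nonzero by Lemma 6. Since $W$ is bounded, it follows that $G_->0>G_+$. In particular, $x_-$ is finite.

If $\mu\ge0$, then $v'(x_-)=aG_-+\mu\ge aG_->0$. Lemma 6 applies at $x_-$, with $0<q\le1/a$.

If $\mu<0$, then $v'$ tends to $aG_++\mu<aG_+<0$ at $x_+$. If $x_+$ were infinite, $v(x)/x$ would have a negative limit there, and the flow of $v$ could not tend to $x_+$. So $x_+$ is finite, and Lemma 6 applies at $x_+$, with $0<q<1/a$. ∎

## 4. An integral equation

Fix $a,\alpha$ as in Theorem 2, and put $\delta=\min(\alpha,1)$. For a function $w$ on $(0,\infty)$ define $Kw=Sw-Jw$, where
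$$Sw(x)=\frac2\pi\int_0^xw(y)\frac{dy}y,\qquad Jw(x)=\int_0^\infty j\Big(\frac yx\Big)w(y)\frac{dy}y,$$
$$j(t)=\frac t\pi\ln\Big|\frac{1+t}{1-t}\Big|-\frac2\pi\mathbf 1_{t>1}.$$
The elementary inequality
$$\ln\Big|\frac{1+t}{1-t}\Big|\ge2\min(t,1/t)\tag{7}$$
shows that $j\ge0$. The function $j$ is $O(t^2)$ at $0$, is $O(t^{-2})$ at infinity, and has a logarithmic singularity at $1$. Thus $j\in L^r(dt/t)$ for $1\le r<\infty$.

The operator $K$ commutes with dilations. Its kernel $\frac1\pi(2-t\ln|\frac{1+t}{1-t}|)$ is integrable against $t^\delta\,dt/t$ and is smooth apart from the logarithmic singularity. This gives the following property.

**(K)** If $|w|\le Ax^\delta$, then $|Kw|\le CAx^\delta$. On each compact subset of $(0,\infty)$, $Kw$ has a modulus of continuity $CA\,s\ln(e+1/s)$. If $|w_n|\le Ax^\delta$ and $w_n\to w$ weak-$*$ in $L^\infty_{\rm loc}$, then $Kw_n\to Kw$ locally uniformly on $[0,\infty)$.

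Now suppose that
$$0\le w\le C\min(x^\alpha,1),\qquad b:=\frac2\pi\int_0^\infty w\,\frac{dy}y<\infty.\tag{8}$$
Let $\Omega$ be the odd function equal to $-w$ on $(0,\infty)$. Set
$$h=Kw,\qquad g=1-ah,\qquad c_l=1-ab,\qquad c_\omega=\alpha-b .$$
The odd primitive of $H\Omega$ is $U(x)=\frac1\pi\int_0^\infty w(y)\ln\big|\frac{x+y}{x-y}\big|\,dy$. So for $x>0$,
$$\frac Ux=b-h=\frac2\pi\int_x^\infty w\,\frac{dy}y+Jw,\qquad v=xg,\qquad G=\alpha-(xh)',\qquad \mu=1-a\alpha.\tag{9}$$

We shall solve
$$w=x^\alpha F[h],\qquad F[h](x)=(1-ah(x))^{1/a}\exp\Big(-(1-a\alpha)\int_0^x\frac{h}{1-ah}\,\frac{dy}y\Big).\tag{10}$$
When $a=0$, the factor $g^{1/a}=(1-ah)^{1/a}$ means $e^{-h}$. Equation (10) implies
$$w=g^{1/a}E,\qquad\text{where } E>0 \text{ and }\ \frac{xE'}E=\frac{\alpha-h}g.\tag{11}$$

**Lemma 7.** *Assume (8). Suppose that $g>0$ on $[0,L)$ and that (10) holds on $(0,L)$. Then $w$ is positive and smooth on $(0,L)$, and $vw'=Gw$ there. Near $0$, $\Omega$ is Hölder and $|w'|\le Cx^{\alpha-1}$. Also $H\Omega(0)=b$ and $G(0)=\alpha$. If $\alpha$ is an odd integer, then $\Omega\in C^\infty(-L,L)$.*

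*Proof.* By (K) and (10), $w$ is locally Hölder on $(0,L)$. If $w\in C^{m,\theta}_{\rm loc}(0,L)$, then $U$ and $h$ lie in $C^{m+1,\theta}_{\rm loc}(0,L)$, and by (10) so does $w$. Thus $w$ is smooth. By (11),
$$\frac{xw'}w=\frac{\alpha-h-xh'}g=\frac Gg.$$
Near $0$ this gives $|w'|\le Cx^{\alpha-1}|G|$. Since $G\in L^r_{\rm loc}$ for all $r<\infty$, we have $w'\in L^s$ near $0$ for some $s>1$. So $\Omega$ is Hölder near $0$. Then $G$ is continuous near $0$, which gives the bound on $w'$. The formula for $H$ gives $H\Omega(0)=b$.

Let $\alpha$ be odd, and suppose that $\Omega\in C^{m,\theta}_{\rm loc}(-L,L)$. The even functions $G$ and $g(x)=c_l+a\int_0^1H\Omega(tx)\,dt$ lie in the same class. So does $\phi=G/g-\alpha$, and $\phi(0)=0$. Hence
$$f(x):=-\frac{\Omega(x)}{x^\alpha}=\exp\int_0^1\phi(tx)\frac{dt}t$$
is also $C^{m,\theta}_{\rm loc}$. Therefore $\Omega'=-x^{\alpha-1}fG/g$ is $C^{m,\theta}_{\rm loc}$. Induction on $m$ finishes the proof. ∎

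**Proposition 8.** *There are $L\in(0,\infty]$ and a continuous $w$ on $[0,\infty)$, satisfying (8) and tending to $0$ at infinity, such that $g>0$ on $[0,L)$ and (10) holds on $(0,L)$. If $L<\infty$, then $g(L)=0$ and $w=0$ on $[L,\infty)$.*

*If $a\le0$, then $L=\infty$ and $b>\alpha$. If $a>0$, there is $x_0\in(0,L)$ such that $\tau(x)=\int_{x_0}^xdy/v$ satisfies*
$$\tau(x)\to\infty\ \text{ as }x\uparrow L,\qquad w\le\frac C{1+\tau^2}\ \text{ on }[x_0,L).\tag{12}$$

## 5. Proof of Proposition 8 for $a\le0$

Here $0<\alpha<1$. Let $\mathcal C$ be the set of continuous nonincreasing functions $f:[0,\infty)\to[0,1]$ with $f(0)=1$. It is convex, and closed under locally uniform convergence.

For $f\in\mathcal C$ let $w=x^\alpha f$. Then $w(y)/y$ is nonincreasing and tends to $0$. So $w(y)=\int y\mathbf 1_{(0,r)}(y)\,dm(r)$ for a positive measure $m$ on $(0,\infty)$. Direct integration gives
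$$K(y\mathbf 1_{(0,r)})(x)=r\rho(x/r),\qquad \rho(x)=\frac1\pi\Big(1-\frac{1-x^2}{2x}\ln\Big|\frac{1+x}{1-x}\Big|\Big).$$
The function $\rho$ is continuous, with $\rho(0)=0$ and $\rho(\infty)=2/\pi$. By (7),
$$\rho'(x)=\frac1{2\pi x}\Big(\Big(x+\frac1x\Big)\ln\Big|\frac{1+x}{1-x}\Big|-2\Big)>0\qquad(x\neq1).$$
By Fubini's theorem, $h=Kw$ is nonnegative and nondecreasing. By monotone convergence,
$$h(\infty)=\frac2\pi\int r\,dm(r)=\frac2\pi\int_0^\infty w\,\frac{dy}y=b\in(0,\infty].$$

Since $a\le0$, we have $g\ge1$, and both factors of $F[h]$ are nonincreasing. So $f\mapsto F[K(x^\alpha f)]$ maps $\mathcal C$ into itself. By (K), this map is continuous and has relatively compact image. The Schauder–Tychonoff theorem gives a fixed point, that is, a solution of (10) on $(0,\infty)$.

Suppose that $b\le\alpha$. Then $0\le h\le\alpha$, so $g^{1/a}$ is bounded below and $E$ is nondecreasing by (11). Hence $w\ge c>0$ on $[1,\infty)$, which gives $b=\infty$, a contradiction.

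So $b>\alpha$. The expression $(\alpha-h)/(1-ah)$ is decreasing in $h\ge0$. Thus $xE'/E\le-\varepsilon$ for large $x$ and some $\varepsilon>0$. It follows that $w\le E\le Cx^{-\varepsilon}$ for large $x$, and so $b<\infty$. ∎

## 6. Proof of Proposition 8 for $a>0$

Let $0<R<\infty$. An *$R$-solution* is a function $w\ge0$, vanishing on $(R,\infty)$ and with $w/x^\alpha$ bounded, such that $g>0$ on $[0,R]$ and (10) holds on $(0,R]$.

### 6.1 A priori estimates

**Lemma 9.** *There are $x_0,C>0$, depending only on $a$ and $\alpha$, such that every $R$-solution satisfies*
$$b\le2\alpha,\qquad w\le C\min(x^\alpha,1),\qquad g\ge\tfrac12\ \text{ on }[0,\min(x_0,R)].$$
*If $R>x_0$, then also $w\le C/(1+\tau^2)$ on $[x_0,R]$, where $\tau(x)=\int_{x_0}^xdy/v$.*

*Proof.* In this proof the constants $c,C>0$ depend only on $a$ and $\alpha$.

**Step 1: the truncation has a favourable sign.** By Lemma 7, $(v\Omega)'=(v'+G)\Omega$ away from $0$ and $\pm R$. The right side is locally integrable, and $v\Omega$ is continuous except for jumps at $\pm R$. So Lemma 5 applies with $\nu=v(R)w(R)(\delta_R-\delta_{-R})$. For $|x|<R$,
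$$H\nu(x)=\frac{2R\,v(R)w(R)}{\pi(x^2-R^2)}<0 .$$
Also $aQ>0$ on $[0,R)$ by Lemma 4. At $x=0$, (6) gives $\alpha^2\ge(\alpha-b)^2$, so $b\le2\alpha$. On $(0,R)$ it gives
$$2\dot G\le G^2-w^2,\qquad\text{while}\qquad\dot w=Gw.\tag{13}$$

**Step 2: control near the origin.** By Step 1, $\|w\|_{L^1(dx/x)}\le\pi\alpha$. Young's inequality gives
$$\|Jw\|_{L^r(dx/x)}\le C_r\qquad(1\le r<\infty).\tag{14}$$
Note that $|h|\le Sw+Jw$ and $1-aSw\le g\le1+aJw$. Let $x_1$ be the largest number in $(0,R]$ such that
$$a\,Sw(x_1)\le\tfrac12\qquad\text{and}\qquad\int_0^{x_1}Sw\,\frac{dy}y\le1 .$$
On $[0,x_1]$ we have $g\ge\frac12$, and $\int_0^{x_1}|h|g^{-1}\,dy/y\le C$. So (10) gives
$$cx^\alpha\le w\le Cx^\alpha(1+aJw)^{1/a}\quad\text{on }(0,x_1].\tag{15}$$
By (15) and (14) with $r=\max(1,1/a)$, we get $Sw\le Cx^\alpha$ on $(0,x_1]$. Hence there is $x_0=x_0(a,\alpha)>0$ such that, if $x_1\le x_0$, both inequalities defining $x_1$ are strict. In that case $x_1=R$. Thus $x_1\ge\min(x_0,R)$.

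If $R\le x_0$, then (14) and (15) bound $w$ in $L^2(dx/x)$. The Cauchy–Schwarz inequality gives $\|Jw\|_\infty\le C$, and (15) completes the proof. From now on assume $R>x_0$.

**Step 3: uniform convexity of $1/w$.** On $(0,R)$ put
$$z=\frac1w,\qquad P=\frac{G^2+w^2}w,\qquad M=\sup w .$$
Then $\dot z=-Gz$, and (13) gives
$$\ddot z=(G^2-\dot G)z\ge\frac P2>0,\qquad \dot P=\dot z\,(G^2-w^2-2\dot G).$$
So $z$ is convex in $\tau$, and $\dot P$ is a nonnegative multiple of $\dot z$.

Take any two values $\tau,\tau'$. Let $\tau''$ minimize $z$ on the closed interval between them. By convexity, $z$ does not increase as we move from $\tau$ to $\tau''$, so neither does $P$. Hence
$$P(\tau)\ge P(\tau'')\ge w(\tau'')\ge w(\tau').$$
Taking the supremum over $\tau'$ gives $P\ge M$. Therefore
$$\ddot z\ge M/2\quad\text{on }(0,R).\tag{16}$$

**Step 4: conclusion.** The interval $[x_0/2,x_0]$ corresponds to $\tau\in[-\ell,0]$. By the Cauchy–Schwarz inequality and (14),
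$$\ell=\int_{x_0/2}^{x_0}\frac{dy}{yg}\ge(\ln2)^2\Big(\int_{x_0/2}^{x_0}g\,\frac{dy}y\Big)^{-1}\ge c .$$
On this interval $0<z\le C$, by (15). By (16),
$$M\ell^2/8\le z(-\ell)+z(0)-2z(-\ell/2)\le C,$$
where $z$ is written as a function of $\tau$. So $M\le C$. Then $Jw\le C$, and (15) gives $w\le C\min(x^\alpha,1)$.

Finally, $M\ge w(x_0)\ge c$, and convexity gives $\dot z(0)\ge(z(0)-z(-\ell))/\ell\ge-C$. So (16) yields $z\ge c\tau^2-C\tau$ for $\tau\ge0$. Together with $z\ge1/M\ge c$, this gives $z\ge c(1+\tau^2)$. ∎

### 6.2 Existence of truncated solutions

We use the Leray–Schauder alternative [GD]. Let $O$ be a bounded open convex neighbourhood of $0$ in a Banach space $X$, and let $T:\overline O\to X$ be continuous with relatively compact image. Then either $T$ has a fixed point, or $h=\sigma Th$ for some $h\in\partial O$ and $\sigma\in(0,1)$.

**Lemma 10.** *For each integer $n\ge3$ there is an $R_n$-solution $w_n$ such that either $R_n=n$ or $\min_{[0,R_n]}g_n=1/n$.*

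*Proof.* Let $X$ be the space of $h\in C[0,n]$ with $\|h\|=\sup_{0<x\le n}|h(x)|x^{-\delta/2}<\infty$. For a constant $A$ to be chosen, put
$$O=\Big\{h\in X:\ \|h\|<A,\ \min_{[0,n]}(1-ah)>\frac1n\Big\},\qquad Th=K\big(x^\alpha F[h]\mathbf 1_{(0,n]}\big)\big|_{[0,n]}.$$
The map $F:\overline O\to C[0,n]$ is continuous and bounded. By (K) and the Arzelà–Ascoli theorem, $T:\overline O\to X$ is continuous with relatively compact image. Here the bound $|Th|\le Cx^\delta$ controls the weighted norm near $0$.

Suppose that $h=\sigma Th$ with $h\in\overline O$ and $\sigma\in(0,1]$. Put $\lambda=\sigma^{1/\alpha}$ and
$$w(x)=x^\alpha F[h](x/\lambda)\,\mathbf 1_{(0,\lambda n]}(x).$$
Since $K$ and $F$ commute with dilations, $Kw(x)=h(x/\lambda)$ on $[0,\lambda n]$, and $w$ is a $\lambda n$-solution. By Lemma 9 and (K), $|h(x)|\le C(\lambda x)^\delta$. So $\|h\|\le Cn^{\delta/2}$, with $C$ independent of $A$.

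Choose $A$ larger than this bound. If $T$ has a fixed point, we obtain an $n$-solution. Otherwise there is a solution $h\in\partial O$, and since $\|h\|<A$, it satisfies $\min(1-ah)=1/n$. ∎

### 6.3 Passage to the limit

For large $n$, Lemmas 9 and 10 give $R_n>x_0$. Pass to a subsequence along which $R_n\to R_\infty\in[x_0,\infty]$ and $w_n\to w$ weak-$*$ in $L^\infty$. By Lemma 9, $w$ satisfies (8). By (K), $h_n\to h=Kw$ locally uniformly on $[0,\infty)$, and $|h_n|\le Cx^\delta$. We do not need convergence of the numbers $b_n$, since $b$ does not appear in (10).

Let $L\in(x_0,\infty]$ be the first zero of $g=1-ah$, with $L=\infty$ if there is none. Then $L\le R_\infty$. Indeed, if $R_\infty<\infty$, then $\min_{[0,R_n]}g_n=1/n$ for large $n$, so $g$ has a zero in $[0,R_\infty]$.

On compact subsets of $[0,L)$, the functions $w_n=x^\alpha F[h_n]$ converge uniformly to $x^\alpha F[h]$. So (10) holds on $(0,L)$. Also $\tau_n\to\tau$ on $[x_0,L)$, so $w\le C/(1+\tau^2)$ there.

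Next we check that $\tau(x)\to\infty$ as $x\uparrow L$. If $L=\infty$, this holds because $g$ is bounded, by (8). If $L<\infty$, then (K) gives $g(x)\le C(L-x)\ln\frac1{L-x}$ near $L$, so $\int^Ldy/(yg)$ diverges. This proves (12). In particular, $w(x)\to0$ as $x\uparrow L$.

Finally, let $L<\infty$ and $x_0<x'<L<x$. For each $n$, either $x>R_n$ and $w_n(x)=0$, or
$$w_n(x)\le\frac C{1+\tau_n(x)^2}\le\frac C{1+\tau_n(x')^2}.$$
Letting $n\to\infty$ and then $x'\uparrow L$ shows that $w_n(x)\to0$. Hence $w=0$ on $[L,\infty)$ after modification on a null set, and $w$ is continuous. This completes the proof of Proposition 8. ∎

## 7. Proofs of Theorems 2 and 1

Take $w$ and $L$ from Proposition 8. By (10), $w/x^\alpha\to1$ at $0$. Lemma 7 gives smoothness on $(0,L)$ and assertion 4. The function $v\Omega$ is continuous. Away from $0$ and $\pm L$ its derivative is $(v'+G)\Omega$, which is locally integrable on $\mathbb R$. So (4) holds.

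It remains to show that $\Omega\in C^\theta\cap L^p$, and to prove assertions 1, 2, 3 and 5.

### 7.1 The case $L<\infty$

Here $a>0$. Since $v(L)=0$, we have $c_l=-aU(L)/L<0$.

We first prove that $w$ is Hölder at $L$. The function $\Omega$ is bounded and compactly supported, so Lemma 5 applies on $(0,L)$ with $\nu=0$. It gives $\dot G\le\frac12G^2-aQ$. By Lemma 4 and the positive lower bound for $N$ on $[x_0,L]$, there is $\kappa>0$ with $aQ\ge\kappa^2$ on $[x_0,L)$. Thus $z=1/w$ satisfies
$$\ddot z=(G^2-\dot G)z\ge\kappa^2z\qquad(\tau\ge0).$$
By (12), $z\to\infty$, so $\dot z(\tau_1)>0$ for some $\tau_1\geq0$. Then $z\ge z(\tau_1)\cosh\kappa(\tau-\tau_1)$ for $\tau\ge\tau_1$. Hence $w\le Ce^{-\kappa\tau}$ on $[x_0,L)$.

By (3), $\frac d{d\tau}\ln(w^a/v)=aG-v'=-\mu$. So $w^a=Cve^{-\mu\tau}$. With $r=\max(1,a+|\mu|/\kappa)$, we obtain $w^r\le Cv$ on $[x_0,L)$. Therefore
$$|(w^r)'|=r\,w^r|G|/v\le C|G|\in L^2(x_0,L).$$
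Thus $w^r\in C^{1/2}[x_0,L]$, and $w\in C^{1/(2r)}[x_0,L]$. Together with Lemma 7, this shows that $\Omega$ is a profile.

Now
$$H\Omega(L)=\frac1\pi\int_0^L\frac{2y\,w(y)}{y^2-L^2}\,dy<0,$$
so $v'(L)=c_l+aH\Omega(L)<0$. Lemma 6 gives $w\sim C(L-x)^q$ and $|w'|\le C(L-x)^{q-1}$ near $L$, where
$$0<q=\frac{G(L)}{v'(L)}=\frac1a+\frac{1-a\alpha}{a\,|v'(L)|}.$$
This is assertion 1.

If $a\alpha\le1$, then $ac_\omega=c_l-\mu<0$ and $q\ge1/a\ge\alpha$. The bounds on $w'$ near $0$ and near $L$ then give assertion 3.

### 7.2 The case $L=\infty$

By (9) and dominated convergence, $U/x\to0$ at infinity. So $g=c_l+aU/x\to c_l$, and $c_l\ge0$. By (9) and (11),
$$\frac{xE'}E=\frac{c_\omega+U/x}{g},\qquad U>0.\tag{17}$$

We claim that $c_\omega<0$. For $a\le0$ this is part of Proposition 8. Let $a>0$, and suppose that $c_\omega\ge0$.

Then $E$ is increasing, so $w\ge cg^{1/a}$ on $[1,\infty)$. Since $w\to0$, we get $c_l=0$. Now $g=aU/x$, and (17) gives $xE'/E\ge1/a$. Hence $w^a\ge cxg=cv$ on $[1,\infty)$. So $v$ is bounded, and (12) gives $w=O(x^{-2})$.

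We may therefore apply (5) to the odd function $\Omega$, which gives $\int_0^\infty xwU'\,dx=0$. On the other hand, (4) gives
$$(vw)'=\big((a+1)U'+c_\omega\big)w\ge(a+1)U'w.$$
Multiplying by $x$ and integrating over $(0,Y)$, we find
$$Yv(Y)w(Y)-\int_0^Yvw\,dx\ge(a+1)\int_0^YxwU'\,dx .$$
Letting $Y\to\infty$ gives $\int_0^\infty vw\,dx\le0$, which is false. This proves the claim.

For $a>0$ it follows that $1-a\alpha=c_l-ac_\omega>0$. For $a\le0$ the inequality $a\alpha<1$ is trivial.

By (17), $xE'/E\to c_\omega/c_l\in[-\infty,0)$. The factor $g^{1/a}$ is bounded, and it has a positive limit if $c_l>0$. Hence $\ln w/\ln x\to c_\omega/c_l$. This proves assertion 2, and shows that $\Omega\in L^p$ for large $p$.

The ratio $w/v$ is bounded on $[1,\infty)$. This is clear if $c_l>0$. If $c_l=0$, then $a>0$ and $v=aU\ge c/x$ by (7), while $w$ decays faster than every power. Therefore
$$w'=(c_\omega+H\Omega)\,\frac wv\in L^\infty(1,\infty)+L^p(1,\infty).$$
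Together with Lemma 7, this shows that $\Omega\in C^\theta$ for some $\theta>0$. So $\Omega$ is a profile. In particular $H\Omega$ is bounded, so $w'$ is bounded on $[1,\infty)$. With the bound $|w'|\le Cx^{\alpha-1}$ near $0$, this gives assertion 3.

### 7.3 Assertion 5

If $a\le0$, then $c_l=1-ab\ge1$. If $a>0$, Lemmas 4 and 5 at $x=0$ give
$$b(2\alpha-b)=\alpha^2-(\alpha-b)^2=2aQ(0)>0 .$$
So $b<2\alpha$, and $c_l>1-2a\alpha\ge0$. In both cases $c_l>0$, and $L=\infty$ by assertion 1. This completes the proof of Theorem 2. ∎

### 7.4 Proof of Theorem 1

If $a\alpha\le1$, take $\Omega$ from Theorem 2. By assertion 3, $c_\omega<0$, and $W=\Omega/|c_\omega|$ is an odd blow-up profile in $C^\alpha$. It satisfies $W(x)/x^\alpha\to-1/|c_\omega|$ as $x\downarrow0$.

If $a\alpha>1$, then $a>0$. By Theorem 3, every blow-up profile has a zero $x_*$ at which $|W(x)|\sim C|x-x_*|^q$ from one side, with $C>0$ and $q\le1/a<\alpha$. Hence $W\notin C^\alpha$. ∎
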